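\documentclass[12pt,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.5in,textheight=9.2in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}

\title[The many-body Blaschke--Santal\'o inequality via curvature]{The many-body Blaschke--Santal\'o inequality via curvature at contact points}
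\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\sum_{i<j}\ip{x_i}{x_j}\le\binom k2$ on a product $K_1\times\cdots\times K_k$ of origin-symmetric measurable subsets of $\R^n$ of finite volume. Chen, Li, Xi and Xu showed that
\[
 \prod_{i=1}^k|K_i|\le|B^n|^k
\]
and determined the extremal sets. We give a short proof of their theorem, including the equality cases, which uses neither optimal transport nor maximal spacelike submanifolds.

The theorem is reduced to the classical Blaschke--Santal\'o inequality by a first variation and a determinant inequality for the curvatures at the points where the constraint is saturated.
\end{abstract}

\maketitle

\section{Introduction and main results}

For an origin-symmetric convex body $K\subset\R^n$, write
\[
 K^\circ=\{y\in\R^n:\ip xy\le1\text{ whenever }x\in K\}.
\]
The classical inequality of Blaschke and Santal\'o \cite{Bla,San} compares $K$ with the Euclidean unit ball $B^n$:
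\begin{equation}\label{BS}
 |K|\,|K^\circ|\le|B^n|^2 .
\end{equation}
Ellipsoids are the only bodies for which equality holds \cite{SR}. A proof by Steiner symmetrization can be found in \cite{MP}.

Motivated by Wasserstein barycenters, Kolesnikov and Werner \cite{KW} proposed to replace $\ip xy$ by the interaction of $k$ points,
\[
 \cS_2(x_1,\ldots,x_k)=\sum_{1\le i<j\le k}\ip{x_i}{x_j}.
\]
They conjectured a Santal\'o inequality for $k$ even functions whose product is at most $\rho(\cS_2)$, with $\rho$ non-increasing, and proved it for unconditional functions. Kalantzopoulos and Saroglou \cite{KS} stated an equivalent conjecture for convex bodies and verified it when all but two of the bodies are unconditional. The case of exponential $\rho$ was settled by Nakamura and Tsuji \cite{NT}; see also Courtade and Wang \cite{CW}. The general case was obtained by Chen, Li, Xi and Xu in the following form, where $C_k=\binom k2$.

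\begin{theorem}[{\cite[Theorem 1.1]{CLXX}}]\label{main}
Fix $n\ge1$ and $k\ge2$. Suppose that the origin-symmetric measurable sets $K_1,\ldots,K_k\subset\R^n$ have finite volume and satisfy
\begin{equation}\label{constraint}
 \cS_2(x_1,\ldots,x_k)\le C_k,\qquad\forall\,x_i\in K_i .
\end{equation}
Then
\begin{equation}\label{bound}
 \prod_{i=1}^k|K_i|\le|B^n|^k .
\end{equation}
Equality forces the following identities, up to null sets:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $k=2$, $K_1=AB^n$ and $K_2=A^{-\top}B^n$ with some $A\in\mathrm{GL}(n)$;
\item for $k\ge3$, $K_1=\cdots=K_k=B^n$.
\end{enumerate}
The sets in \textup{(i)} and \textup{(ii)} do satisfy \eqref{constraint}, with equality in \eqref{bound}.
\end{theorem}

The functional inequality follows from Theorem~\ref{main} by passing to level sets \cite[Proposition~4.1]{KS}, and so do its equality cases \cite[Section~7]{CLXX}. We do not repeat these deductions.

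The proof in \cite{CLXX}, the only earlier one we know, views the support of an optimal multi-marginal plan as a spacelike graph in a pseudo-Euclidean space. The volume of this graph is bounded below using the barycenter theory of Agueh and Carlier \cite{AC}. It is bounded above using Li's solution of the Dirichlet problem for maximal graphs of higher codimension \cite{Li}, a monotonicity formula and two approximations.

Our purpose is to deduce Theorem~\ref{main} directly from \eqref{BS}. We use no transport maps and solve no differential equation. Apart from \eqref{BS} and its equality case, only textbook facts about convex functions, matrices and separation are needed. Since \eqref{BS} is an input, the argument has new content only for $k\ge3$.

Here is the plan. For a tuple $\bK=(K_1,\ldots,K_k)$ of non-empty origin-symmetric compact convex sets, put
\begin{equation}\label{VM}
 \cV(\bK)=\prod_{i=1}^k\left(\frac{|K_i|}{|B^n|}\right)^{2/(nk)},
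 \qquad
 \cM(\bK)=\frac1{C_k}\max_{K_1\times\cdots\times K_k}\cS_2 .
\end{equation}
We must show that $\cV\le\cM$. By compactness, we may assume that $\cV-\cM$ cannot be increased by shrinking the bodies. At a \emph{contact point}, that is, a point of $\prod_i\partial K_i$ where the maximum in \eqref{VM} is attained, the numbers $\tau_i=\frac1{k-1}\sum_{j\ne i}\ip{x_i}{x_j}$ are positive and have mean $\cM$. Let $\sigma_i$ be the cone probability measure of $K_i$ and $\kappa_i$ its centro-affine curvature. The first variation gives a probability measure $\pi$ on the contact points such that the $i$-th marginal of $\tau_i\pi$ is at most $\cV\sigma_i$. The second-order condition at a contact point gives
\begin{equation}\label{keyintro}
 \prod_{i=1}^k\bigl(\tau_i^{n+1}\kappa_i(x_i)\bigr)^{1/k}\ge\cM .
\end{equation}
On the other hand, \eqref{BS} gives $\int\kappa_i\dd\sigma_i\le|B^n|^2/|K_i|^2$. Integrating against $\pi$ yields $\cM^{1-n}\le\cV^{1-n}$, and the same computation identifies the equality cases.

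The main new ingredient is \eqref{keyintro}. Several other ideas have a history. The convexification step and the use of the signature of $\cS_2$ come from \cite{CLXX}; signatures of multi-marginal costs were studied earlier by Pass \cite{Pass}. Lemma~\ref{eigen} is our counterpart of the determinant inequality \cite[Lemma~3.1]{CLXX}, and it exploits zero diagonal blocks in the manner of Hoffman's bound for the chromatic number \cite{Hof}. Optimality conditions for functional Santal\'o problems appear in \cite{KW,CKLR,Kol}, and the measure $\pi$ is a geometric analogue of the optimal plans found there. Bounding curvature integrals by Santal\'o's inequality is a standard way to prove affine isoperimetric inequalities; see \cite{CFGLSW}. Shrinking a body at a rate given by its curvature is the idea of Andrews' proof of such an inequality \cite{And}; here $\pi$ takes the place of the flow.

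Section~\ref{prelim} collects notation and standard facts. We prove \eqref{keyintro} in Section~\ref{curv} and construct $\pi$ in Section~\ref{meas}. Section~\ref{ineq} combines the two to prove \eqref{bound}, and Section~\ref{equal} deals with equality.

\section{Preliminaries}\label{prelim}

From now on, a \emph{body} is an origin-symmetric compact convex subset of $\R^n$ with non-empty interior. For $X=(x_1,\ldots,x_k)\in(\R^n)^k$, set
\[
 y_i=\frac1{k-1}\sum_{j\ne i}x_j,\qquad
 \tau_i=\ip{x_i}{y_i},\qquad
 q(X)=\frac{\cS_2(X)}{C_k}=\frac1k\sum_{i=1}^k\tau_i .
\]
We regard $y_i$ and $\tau_i$ as functions of $X$. Let $J$ be the symmetric $nk\times nk$ matrix defined by $JX=(y_1,\ldots,y_k)$, so that $\ip{JX}X=kq(X)$ and
\begin{equation}\label{expand}
 q(X+W)=q(X)+\frac2k\sum_{i=1}^k\ip{y_i}{w_i}+q(W).
\end{equation}
The $n\times n$ diagonal blocks of $J$ vanish. Its eigenvalues are $1$, on the $n$-dimensional subspace $\{x_1=\cdots=x_k\}$, and $-1/(k-1)$, on the orthogonal complement.

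As in \cite{CLXX}, we begin by passing to convex hulls.

\begin{lemma}\label{hull}
If the sets in Theorem~\ref{main} have positive volume, then their closed convex hulls $\widetilde K_i$ are bodies and satisfy \eqref{constraint}.
\end{lemma}

\begin{proof}
The bound \eqref{constraint} passes to the $\widetilde K_i$ because $\cS_2$ is continuous and affine in each variable. These sets are convex, symmetric and of positive volume, so they all contain some ball $\delta B^n$. Given $0\ne x_i\in\widetilde K_i$, take $x_j=\delta x_i/|x_i|$ for one index $j\ne i$ and set the other variables to zero. This gives $\delta|x_i|\le C_k$, so $\widetilde K_i$ is bounded.
\end{proof}

Let $K$ be a body with norm $\|\cdot\|_K$, and let $\varphi=\frac12\|\cdot\|_K^2$. The \emph{cone measure} $\sigma$ on $\partial K$ is the image of the uniform probability measure on $K$ under $x\mapsto x/\|x\|_K$. We call $x$ an \emph{Alexandrov point} if
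\begin{equation}\label{taylor}
 \varphi(x+w)=\varphi(x)+\ip{\nabla\varphi(x)}w+\tfrac12\ip{\D^2\varphi(x)w}w+o(|w|^2)
\end{equation}
with a symmetric matrix $\D^2\varphi(x)$, which is then positive semidefinite. At such a point we put $\kappa(x)=\det\D^2\varphi(x)$.

We use two facts valid for every convex function $\varphi:\R^n\to\R$. First, \eqref{taylor} holds almost everywhere, by Alexandrov's theorem \cite[Section~6.4]{EG}. Second, $\det\D^2\varphi$ is the density of the absolutely continuous part of the measure $E\mapsto|\partial\varphi(E)|$, where $\partial\varphi$ is the subdifferential \cite[Section~4]{McC}. In particular,
\begin{equation}\label{area}
 \int_E\det\D^2\varphi\dd x\le|\partial\varphi(E)|\qquad\text{for compact }E\subset\R^n .
\end{equation}

\begin{lemma}\label{gauge}
For any body $K$, $\sigma$-almost every point of $\partial K$ is an Alexandrov point, and $\D^2\varphi(x)x=\nabla\varphi(x)$ at each such point. Moreover,
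\begin{equation}\label{total}
 \int_{\partial K}\kappa\dd\sigma\le\frac{|K^\circ|}{|K|}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\varphi$ is $2$-homogeneous, the Alexandrov points form a cone, and $\kappa$ is constant along its rays. This gives the first assertion and shows that $\int\kappa\dd\sigma=|K|^{-1}\int_K\kappa\dd x$. For the identity, expand both sides of
\[
 \varphi(x+tx+w)=(1+t)^2\varphi\Bigl(x+\frac w{1+t}\Bigr)
\]
to second order in $(t,w)$ and compare the mixed terms. Finally, if $x,w\in K$ and $p\in\partial\varphi(x)$, then $t\ip pw\le\varphi(x+tw)-\varphi(x)\le t+t^2/2$ for all $t>0$. Hence $\partial\varphi(K)\subset K^\circ$, and \eqref{total} follows from \eqref{area}.
\end{proof}

We also need two inequalities for positive definite matrices \cite[Sections~7.6 and~7.8]{HJ}. \emph{Fischer's inequality} says that the determinant is at most the product of the determinants of the diagonal blocks. \emph{Log-concavity of the determinant} says that
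\begin{equation}\label{logdet}
 \prod_{j=1}^m(\det P_j)^{1/m}\le\det\Bigl(\frac1m\sum_{j=1}^mP_j\Bigr),
\end{equation}
with equality only when $P_1=\cdots=P_m$.

\section{A curvature bound at contact points}\label{curv}

We start with two lemmas of linear algebra.

\begin{lemma}\label{eigen}
Let $L=\diag(L_1,\ldots,L_k)$ with $L_i\in\mathrm{GL}(n)$. Then $T=L^\top JL$ has exactly $n$ positive eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$, and
\[
 \lambda_1\cdots\lambda_n\ge|\det L|^{2/k}.
\]
\end{lemma}

\begin{proof}
By Sylvester's law of inertia, $T$ has $n$ positive and $n(k-1)$ negative eigenvalues. Write $T=T_+-T_-$ for its decomposition into positive and negative parts, and consider the positive definite matrix
\[
 N=T_++(k-1)T_-=kT_+-(k-1)T .
\]
Its determinant is $(k-1)^{n(k-1)}|\det T|=(\det L)^2$.

By the spectral theorem, $T_+=FF^\top$ for an $nk\times n$ matrix $F$ with $F^\top F=\diag(\lambda_1,\ldots,\lambda_n)$. Cut $F$ into square blocks $F_1,\ldots,F_k$, so that $F^\top F=\sum_iF_i^\top F_i$. The diagonal blocks of $T$ vanish, so those of $N$ are $kF_iF_i^\top$. Fischer's inequality and \eqref{logdet} give
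\[
 (\det L)^2\le\prod_{i=1}^k\det\bigl(kF_i^\top F_i\bigr)
 \le\det\Bigl(\sum_{i=1}^kF_i^\top F_i\Bigr)^k=(\lambda_1\cdots\lambda_n)^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{matrix}
Let $X\in(\R^n)^k$ have $\tau_1,\ldots,\tau_k>0$. Let $H_1,\ldots,H_k$ be positive semidefinite $n\times n$ matrices such that $H_ix_i=y_i$ and
\begin{equation}\label{second}
 \ip{JW}W\le\sum_{i=1}^k\ip{H_iw_i}{w_i}
 \qquad\text{whenever }w_i\perp y_i\text{ for all }i .
\end{equation}
Then
\[
 \prod_{i=1}^k(\tau_i\det H_i)^{1/k}\ge q(X).
\]
\end{lemma}

\begin{proof}
Adding to $H_i$ a small positive multiple of the orthogonal projection onto $x_i^\perp$ preserves the hypotheses and makes $H_i$ positive definite. By continuity, we may therefore assume that each $H_i$ is positive definite.

Choose a basis $u_{i,1},\ldots,u_{i,n-1}$ of $y_i^\perp$ that is orthonormal for the inner product $\ip{H_i\,\cdot}{\cdot}$. For $\eps>0$, let $L_i$ be the matrix with columns $u_{i,1},\ldots,u_{i,n-1},\eps x_i/\tau_i$. Since $H_ix_i=y_i$, we have
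\begin{equation}\label{frame}
 L_i^\top H_iL_i=\diag(1,\ldots,1,\eps^2/\tau_i),\qquad
 L_i^\top y_i=(0,\ldots,0,\eps)^\top .
\end{equation}
Let $T$ and $\lambda_1,\ldots,\lambda_n$ be as in Lemma~\ref{eigen}. We bound the largest and the smallest of these eigenvalues.

At $\eps=0$ the range of $L_i$ is $y_i^\perp$, so \eqref{second} gives $L^\top JL\le I$. Therefore $\lambda_1\le1+o(1)$ as $\eps\to0$.

Next put $\xi=L^{-1}X$. Then $\ip{T\xi}\xi=kq(X)$, and $T\xi=L^\top JX$ has squared length $k\eps^2$ by \eqref{frame}. Every eigenvalue $\mu$ of $T$ is either negative or at least $\lambda_n$, so $\lambda_n\mu\le\mu^2$. Hence $\lambda_n\ip{T\xi}\xi\le|T\xi|^2$, that is, $\lambda_n\le\eps^2/q(X)$.

By \eqref{frame}, $(\det L_i)^2=\eps^2/(\tau_i\det H_i)$. Lemma~\ref{eigen} now gives
\[
 \eps^2\prod_{i=1}^k(\tau_i\det H_i)^{-1/k}\le\lambda_1\cdots\lambda_n\le(1+o(1))\frac{\eps^2}{q(X)} .
\]
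Divide by $\eps^2$ and let $\eps\to0$.
\end{proof}

\begin{remark}
For $n=1$, the conclusion reads $(\sum_iy_i)^2\le(k-1)\sum_iy_i^2+k\prod_i|y_i|^{2/k}$. This is an inequality of Kober \cite{Kob}.
\end{remark}

Now let $\bK$ be a tuple of bodies, and write $\varphi_i,\sigma_i,\kappa_i$ for the objects attached to $K_i$ in Section~\ref{prelim}. The number $\cM=\cM(\bK)$ is positive. The \emph{contact set}
\[
 \Sigma=\{X\in\partial K_1\times\cdots\times\partial K_k:\ q(X)=\cM\}
\]
is compact and origin-symmetric. It is non-empty because $q$ is affine in each variable.

\begin{proposition}\label{contact}
Let $X\in\Sigma$. Then $\tau_i>0$ for all $i$. If each $x_i$ is an Alexandrov point of $\varphi_i$, then $y_i=\tau_i\nabla\varphi_i(x_i)$ and
\begin{equation}\label{key}
 \prod_{i=1}^k\bigl(\tau_i^{n+1}\kappa_i(x_i)\bigr)^{1/k}\ge\cM .
\end{equation}
\end{proposition}

\begin{proof}
If $y_i=0$, then $\sum_jx_j=x_i$ and $2\cS_2(X)=|\sum_jx_j|^2-\sum_j|x_j|^2\le0$, contrary to $\cM>0$. So $y_i\ne0$. Varying only the $i$-th point shows that $x_i$ maximizes $\ip\cdot{y_i}$ on $K_i$, whence $\tau_i>0$.

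Suppose that the $x_i$ are Alexandrov points. The function $\tau_i\|\cdot\|_{K_i}-\ip\cdot{y_i}$ is non-negative and vanishes at $x_i$. So its gradient vanishes there, which means that $y_i=\tau_i\nabla\varphi_i(x_i)$. By Lemma~\ref{gauge}, the matrix $H_i=\tau_i\D^2\varphi_i(x_i)$ satisfies $H_ix_i=y_i$.

Given $w_i\perp y_i$, use \eqref{taylor} to expand the boundary curve
\[
 x_i(t)=\frac{x_i+tw_i}{\|x_i+tw_i\|_{K_i}}
 =x_i+tw_i-\frac{t^2}{2\tau_i}\ip{H_iw_i}{w_i}\,x_i+o(t^2).
\]
By \eqref{expand},
\[
 \cM\ge q(X(t))=\cM+\frac{t^2}k\Bigl(\ip{JW}W-\sum_{i=1}^k\ip{H_iw_i}{w_i}\Bigr)+o(t^2).
\]
Thus \eqref{second} holds. Since $\det H_i=\tau_i^n\kappa_i(x_i)$, Lemma~\ref{matrix} gives \eqref{key}.
\end{proof}

\section{A measure on the contact set}\label{meas}

We call a tuple of bodies $\bK$ \emph{extremal} if
\[
 \cV(\bK')-\cM(\bK')\le\cV(\bK)-\cM(\bK)
\]
for every tuple of bodies $\bK'$ with $K_i'\subset K_i$ for all $i$.

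\begin{proposition}\label{multiplier}
Let $\bK$ be extremal and put $\cV=\cV(\bK)$. There is a Borel probability measure $\pi$ on $\Sigma$ such that
\begin{equation}\label{marginal}
 \int_\Sigma\tau_i\,g(x_i)\dd\pi\le\cV\int_{\partial K_i}g\dd\sigma_i
\end{equation}
for every $i$ and every Borel function $g\ge0$ on $\partial K_i$.
\end{proposition}

\begin{proof}
Take even continuous functions $g_i\ge0$ on $\partial K_i$, and put
\[
 G(X)=\sum_{i=1}^k\tau_i\,g_i(x_i),\qquad m=\sum_{i=1}^k\int g_i\dd\sigma_i .
\]
For small $\eps>0$, consider the bodies
\[
 K_i^\eps=\conv\{(1-\eps g_i(x))x:\ x\in\partial K_i\}\subset K_i .
\]
Each $K_i^\eps$ contains the segments from the origin to its generating points. Hence $|K_i^\eps|\ge|K_i|\int(1-\eps g_i)^n\dd\sigma_i$, and
\[
 \cV(\bK^\eps)\ge\cV-\frac{2\eps}k\,\cV m+O(\eps^2).
\]
Since $q$ is affine in each variable, $\cM(\bK^\eps)$ is attained at generating points. By \eqref{expand},
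\[
 \cM(\bK^\eps)=\max_{\partial K_1\times\cdots\times\partial K_k}\Bigl(q-\frac{2\eps}kG\Bigr)+O(\eps^2)
 \le\cM-\frac{2\eps}k\min_\Sigma G+o(\eps).
\]
The last step holds because, as $\eps\to0$, every limit point of maximizers of $q-\frac{2\eps}kG$ lies in $\Sigma$. Extremality therefore gives $\min_\Sigma G\le\cV m$.

As the $g_i$ vary, the functions $G-\cV m$ form a convex cone in $C(\Sigma)$. We have just shown that this cone misses the open convex cone of strictly positive functions. By the Hahn--Banach and Riesz theorems, there is a probability measure $\pi$ on $\Sigma$ with $\int G\dd\pi\le\cV m$ for all choices of the $g_i$. Taking all but one of the $g_i$ to be zero gives \eqref{marginal} for even continuous $g\ge0$.

Each $G$ is even, so we may replace $\pi$ by its average with its image under $X\mapsto-X$. Then both sides of \eqref{marginal} depend only on the even part of $g$. Thus \eqref{marginal} holds for all continuous $g\ge0$, and hence for all Borel $g\ge0$.
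\end{proof}

\section{Proof of the geometric inequality}\label{ineq}

\begin{proof}[Proof of \eqref{bound}]
We may assume that all the volumes are positive. By Lemma~\ref{hull}, it is enough to show that
\begin{equation}\label{homog}
 \cV(\bK)\le\cM(\bK)\qquad\text{for every tuple of bodies }\bK .
\end{equation}
If $n=1$ and $K_i=[-a_i,a_i]$, then $\cV$ and $\cM$ are the geometric and arithmetic means of the numbers $a_ia_j$, $i<j$, and \eqref{homog} follows. Let $n\ge2$.

Suppose that \eqref{homog} fails for a tuple $\bK^0$. By Blaschke's selection theorem, the tuples of non-empty origin-symmetric compact convex sets $K_i\subset K_i^0$ form a compact space in the Hausdorff metric. The functions $\cV$ and $\cM$ are continuous on this space, so $\cV-\cM$ attains its maximum at some $\bK$. There $\cV>\cM\ge0$, so the $K_i$ are bodies and $\bK$ is extremal. It therefore suffices to prove \eqref{homog} for extremal tuples.

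Let $\bK$ be extremal, and take $\pi$ from Proposition~\ref{multiplier}. Since $\tau_i>0$ on $\Sigma$, \eqref{marginal} shows that the $i$-th marginal of $\pi$ is absolutely continuous with respect to $\sigma_i$. By Lemma~\ref{gauge}, for $\pi$-almost every $X$ all the $x_i$ are Alexandrov points. For such $X$, \eqref{key} and the inequality $\prod_i\tau_i^{1/k}\le\frac1k\sum_i\tau_i=\cM$ give
\begin{equation}\label{pointwise}
 \prod_{i=1}^k\bigl(\tau_i\kappa_i(x_i)\bigr)^{1/k}\ge\cM\prod_{i=1}^k\tau_i^{-n/k}\ge\cM^{1-n}.
\end{equation}
We integrate this, and apply in turn H\"older's inequality, \eqref{marginal}, \eqref{total} and \eqref{BS}:
\begin{equation}\label{chain}
\begin{split}
 \cM^{1-n}
 &\le\prod_{i=1}^k\Bigl(\int_\Sigma\tau_i\kappa_i(x_i)\dd\pi\Bigr)^{1/k}
 \le\cV\prod_{i=1}^k\Bigl(\int_{\partial K_i}\kappa_i\dd\sigma_i\Bigr)^{1/k}\\
 &\le\cV\prod_{i=1}^k\Bigl(\frac{|K_i^\circ|}{|K_i|}\Bigr)^{1/k}
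 \le\cV\prod_{i=1}^k\Bigl(\frac{|B^n|}{|K_i|}\Bigr)^{2/k}=\cV^{1-n}.
\end{split}
\end{equation}
As $n\ge2$, this means that $\cV\le\cM$.
\end{proof}

\section{Geometric equality cases}\label{equal}

The sets in (i) and (ii) have volume product $|B^n|^k$, and they satisfy \eqref{constraint} by the Cauchy--Schwarz inequality.

Conversely, suppose that equality holds in \eqref{bound}. Then all the volumes are positive. Applying \eqref{bound} to the hulls in Lemma~\ref{hull} shows that $|\widetilde K_i\setminus K_i|=0$. We may thus assume that the $K_i$ are bodies, with $\cV=1$ and $\cM\le1$. By \eqref{homog}, $\cM=1$ and $\bK$ is extremal. If $n=1$, equality of the two means gives $a_ia_j=1$ for all $i<j$, which is (i) for $k=2$ and (ii) for $k\ge3$.

Let $n\ge2$. Every step of \eqref{chain} is now an equality, and so is \eqref{pointwise} for $\pi$-almost every $X$. Equality in \eqref{BS} shows that
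\[
 K_i=\{x:\ip{Q_ix}x\le1\}
\]
with $Q_i$ positive definite, and $\cV=1$ becomes $\prod_i\det Q_i=1$. Equality in \eqref{pointwise} gives $\tau_1=\cdots=\tau_k=1$, so $y_i=Q_ix_i$ by Proposition~\ref{contact}.

Put $P_i=(I+(k-1)Q_i)^{-1}$ and $z=\sum_jx_j$. For $\pi$-almost every $X$ we have $z=x_i+(k-1)y_i=P_i^{-1}x_i$ for all $i$, and therefore $\sum_iP_iz=z$. The distribution of $x_1$ is absolutely continuous with respect to $\sigma_1$, so $z=P_1^{-1}x_1$ is not confined to a proper linear subspace. Hence $\sum_iP_i=I$, and consequently
\begin{equation}\label{QP}
 Q_iP_i=\frac{I-P_i}{k-1}=\frac1{k-1}\sum_{j\ne i}P_j .
\end{equation}

If $k=2$, this gives $Q_1=P_2P_1^{-1}=Q_2^{-1}$, so (i) holds with $A=Q_1^{-1/2}$.

If $k\ge3$, apply \eqref{logdet} to \eqref{QP}:
\[
 \det Q_i\,\det P_i\ge\prod_{j\ne i}(\det P_j)^{1/(k-1)},\qquad i=1,\ldots,k .
\]
The product of these $k$ inequalities is $\prod_i\det Q_i\ge1$, so each of them is an equality. Thus, for each $i$, the matrices $P_j$ with $j\ne i$ coincide. Since $k\ge3$, all the $P_j$ coincide, and \eqref{QP} gives $Q_i=I$. This is (ii), and Theorem~\ref{main} is proved.\qed

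\end{document}
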